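\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\gr}{{\operatorname{gr}\nolimits}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakt}{\mathfrak{t}}
\renewcommand{\L}{\Lambda}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\title[Hochschild products by a degree argument]
{Hochschild products for Koszul algebras by a degree argument}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\L=kQ/I$ be Koszul. Buchweitz, Green, Snashall and Solberg
expressed the product in $\HH^*(\L)$ through a comultiplicative
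structure on the minimal resolution of the graded simple modules. We
give a short proof of their formula. The comparison theorem supplies
one chain map through which all cocycles of a given cohomological
degree lift, and the grading leaves only one possibility for this map.
No bar resolution is needed, no map has to be checked to commute with
the differentials, and the comultiplicative structure is obtained as a
consequence. We also deduce the structure constants of the Koszul dual
and the description of its graded centre.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to show that the product formula of
\cite{BGSS} for the Hochschild cohomology ring of a Koszul algebra is
forced by the grading. This ring underlies the theory of support
varieties in \cite{SS}, and the formula allows one to compute in it
using only the minimal resolution.

We first fix notation and state the result. Let $k$ be a field and $Q$
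a finite quiver. The path algebra $R=kQ$ is graded by length, and paths
are read from left to right. Put $S=R_0$ and $V=R_1$. Let $\L=R/I$,
where $I$ is a homogeneous ideal contained in $R_{\geq 2}$, and assume
that $\L$ is Koszul, that is, the right module $S=\L_0$ has a linear
projective resolution. By \cite{GSZ} (see also the introduction of
\cite{GHMS}) this resolution can be written as follows. For each
$n\geq 0$ there are linearly independent elements
$f^n_0,\ldots,f^n_{t_n}$ of $R_n$, with
$f^n_i=\frako(f^n_i)f^n_i\frakt(f^n_i)$ for vertices $\frako(f^n_i)$
and $\frakt(f^n_i)$. The $f^0_i$ are the vertices and the $f^1_i$ are
the arrows. The span $W_n$ of the $f^n_i$ lies in $W_{n-1}V$ for
$n\geq 1$, and the resolution $(\mathbb F,d)$ has terms
$F^n=W_nR/W_nI$ and differentials induced by the inclusions
$W_nR\subseteq W_{n-1}R$. We fix any such family $\{f^n_i\}$.

The minimal resolution $\mathbb P$ of $\L$ over its enveloping algebra
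$\L^e$, recalled in Section~\ref{sec:res}, has terms
$P^n=\amalg_i\,\L\frako(f^n_i)\otimes_k\frakt(f^n_i)\L$. Write
$\varepsilon^n_i$ for the generator
$\frako(f^n_i)\otimes_k\frakt(f^n_i)$ of the $i$-th summand. The first
assertion below is \cite[Theorem 1.1]{GHMS}, and the second is the main
theorem of \cite{BGSS}. We prove them together.

\begin{Theorem}
For all $n,m\geq 0$ there are scalars $c_{pq}(n+m,i,n)$ such that
\begin{equation}\label{eq:comult}
f^{n+m}_i=\sum_{p=0}^{t_n}\sum_{q=0}^{t_m}c_{pq}(n+m,i,n)f^n_pf^m_q
\qquad(0\leq i\leq t_{n+m}).
\end{equation}
If $\eta\colon P^n\to\L$ and $\theta\colon P^m\to\L$ are cocycles with
$\eta(\varepsilon^n_p)=\lambda_p$ and
$\theta(\varepsilon^m_q)=\lambda'_q$, then their Yoneda product in
$\HH^*(\L)=\Ext^*_{\L^e}(\L,\L)$ is represented by the cocycle
\begin{equation}\label{eq:product}
\varepsilon^{n+m}_i\longmapsto
\sum_{p=0}^{t_n}\sum_{q=0}^{t_m}c_{pq}(n+m,i,n)\lambda_p\lambda'_q.
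\end{equation}
\end{Theorem}

The earlier proofs known to us are of two kinds. In \cite{BGSS} the
complex $\mathbb P$ is embedded in a bar resolution, as in \cite{P}.
The diagonal of the bar resolution is then restricted to $\mathbb P$,
and the cup product is compared with the Yoneda product. Restriction
from the bar resolution is also the method of \cite{BLS} and, for
quivers, of \cite{BT}. The second method uses twisting cochains, and is
due to Negron \cite{N} and Herscovich \cite{He}. Negron's proof is the
closest to ours. He lets the convolution algebra of cochains act on the
resolution and verifies that the action is compatible with the
differentials, so that each cocycle acts as its own lifting. Up to sign
conventions, the liftings that we end up with are his.

Both methods take \eqref{eq:comult} as known, write down a map, and
calculate that it respects the differentials. We argue in the opposite
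order. Let $\Omega$ be the $m$-th syzygy of the bimodule $\L$, and take
any degree-preserving chain map from its minimal resolution to
$\mathbb P\otimes_\L\Omega$ lifting the identity. On generators this
map has the form $W_{r+m}\to W_rW_m$, and removing one arrow from the
left shows by induction that it is an inclusion. That is the whole
argument. It requires no coalgebra structure in advance, no terms have
to cancel, the cocycle equation is never written out, and the signs in
the differential play no role.

The ingredients are standard. Lifting a cocycle by way of
$\mathbb P\otimes_\L-$ is the usual means of comparing cup and Yoneda
products (compare \cite[Proposition 1.1]{BGSS}), and arguments with
lowest degree components are common in Koszul theory (see \cite{BGS}).
Our contribution is to combine them so that the calculation disappears.
None of the statements proved here is new.

The Theorem is proved in Section~\ref{sec:product}.
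Section~\ref{sec:res} only sets up the resolution that occurs in its
statement. In Sections~\ref{sec:dual} and~\ref{sec:centre} we deduce
the other two theorems of \cite{BGSS}, and the last section contains
two examples.

Throughout, $\otimes$ means $\otimes_S$. Multiplication identifies
$R_n\otimes R_m$ with $R_{n+m}$. As $S$ is semisimple, it therefore
identifies $U\otimes U'$ with $UU'$ for all $S$-subbimodules
$U\subseteq R_n$ and $U'\subseteq R_m$. We use this identification
freely.

\section{The minimal bimodule resolution}\label{sec:res}

In this section we recall the resolution $\mathbb P$ of
\cite[Theorem 2.1]{GHMS}, which goes back to \cite{P}. We include a
proof to make clear that \eqref{eq:comult} is not needed for it. A
reader who takes $\mathbb P$ as given needs only formula
\eqref{eq:delta}.

We have $F^n=W_n\otimes\L$ and $P^n=\L\otimes W_n\otimes\L$, with
$\varepsilon^n_i=1\otimes f^n_i\otimes 1$. Thus $P^n$ vanishes in
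degrees below $n$, and we identify its degree $n$ part with $W_n$. For
$n\geq 1$, every $w$ in $R_n$ has unique expressions
\[w=\sum_a aw_a=\sum_a w^aa,\]
where $a$ runs through the arrows, $w_a\in\frakt(a)R_{n-1}$ and
$w^a\in R_{n-1}\frako(a)$.

\begin{prop}\label{prop:res}
We have $W_n\subseteq VW_{n-1}$ for $n\geq 1$. The bimodules $P^n$ form
a minimal graded projective resolution of $\L$, in which
$\delta^0\colon P^0\to\L$ is multiplication and
\begin{equation}\label{eq:delta}
\delta^n(w)=\sum_a a\otimes w_a\otimes 1
+(-1)^n\sum_a 1\otimes w^a\otimes a\qquad(w\in W_n,\ n\geq 1).
\end{equation}
\end{prop}

\begin{proof}
Over a non-negatively graded algebra with semisimple degree zero part,
a graded module that is bounded below has a minimal graded projective
resolution, unique up to isomorphism \cite{E}. Let $(\mathbb Y,\delta)$
be this resolution for $\L$ over $\L^e$, and write
$Y^n=\L\otimes U_n\otimes\L$ with $U_n$ a graded $S$-bimodule. The
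augmented complex splits as a complex of left $\L$-modules. Hence
$S\otimes_\L\mathbb Y$ is a minimal graded projective resolution of the
$S$-$\L$-bimodule $S$ (compare \cite{H}), and so it is isomorphic to
$(\mathbb F,(-1)^nd^n)$. It follows that $U_n$ is concentrated in
degree $n$ and that the isomorphism comes from $S$-bimodule
isomorphisms $U_n\simeq W_n$.

Use these to identify $Y^n$ with $P^n$. Then $\delta^0$ is
multiplication. For $n\geq 1$, the degree $n$ part of $P^{n-1}$ is
$(V\otimes W_{n-1})\amalg(W_{n-1}\otimes V)$, so that
\[\delta^n(w)=\ell_n(w)\otimes 1+(-1)^n\,1\otimes w\]
for some $S$-bimodule map $\ell_n\colon W_n\to VW_{n-1}$. It remains to
see that $\ell_n(w)=w$. For $n=1$ this is the equation
$\delta^0\delta^1(w)=0$. For $n\geq 2$, the component of
$\delta^{n-1}\delta^n(w)=0$ in $V\otimes W_{n-2}\otimes V$ gives
$\ell_n(w)=\sum_a\ell_{n-1}(w^a)a$, which is $w$ by induction.
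\end{proof}

Expanding the $w_a$ and $w^a$ in the basis $\{f^{n-1}_j\}$ turns
\eqref{eq:delta} into the differential used in \cite{BGSS,GHMS}.

\section{The product in Hochschild cohomology}\label{sec:product}

In this section we prove the Theorem. Recall that the Yoneda product of
cocycles $\eta\colon P^n\to\L$ and $\theta\colon P^m\to\L$ is
represented by $\eta\theta_n$, where
$\{\theta_r\colon P^{r+m}\to P^r\}_{r\geq 0}$ is any chain map with
$\delta^0\theta_0=\theta$.

Fix $m\geq 0$ and let $\Omega=\Coker\delta^{m+1}$. This bimodule has
the graded projective resolution $\cdots\to P^{m+1}\to P^m$. The
complex $\mathbb P\otimes_\L\Omega\to\Omega\to 0$ is exact as well,
because $\mathbb P\to\L\to 0$ splits as a complex of right
$\L$-modules. The comparison theorem \cite[Theorem 2.2.6]{W}, applied
to graded bimodules, therefore lifts the identity of $\Omega$ to a
degree-preserving chain map
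\[g_r\colon P^{r+m}\longrightarrow
P^r\otimes_\L\Omega=\L\otimes W_r\otimes\Omega\qquad(r\geq 0).\]
Since $P^{m+1}$ starts in degree $m+1$, we have $\Omega_m=W_m$ and
$\Omega_j=0$ for $j<m$. So in degree $r+m$ the map $g_r$ takes
$W_{r+m}$ to $W_r\otimes W_m=W_rW_m$. Both of these are subspaces
of~$R$.

\begin{prop}\label{prop:key}
For every $w$ in $W_{r+m}$ we have $g_r(w)=w$ in $R$.
\end{prop}

\begin{proof}
For $r=0$ this holds because $g_0$ lifts the identity of $\Omega$. For
$r\geq 1$ we have
\[(\delta^r\otimes 1)g_r(w)=g_{r-1}\delta^{r+m}(w)\]
in the degree $r+m$ part of $\L\otimes W_{r-1}\otimes\Omega$, which is
\[(V\otimes W_{r-1}\otimes W_m)\amalg
(S\otimes W_{r-1}\otimes\Omega_{m+1}).\]
Project to the first summand, viewed inside $R$. On each side only the
first sum in \eqref{eq:delta} contributes, and that sum merely places a
tensor sign after the first arrow. Thus the left side becomes $g_r(w)$
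and the right side becomes $\sum_a a\,g_{r-1}(w_a)$. By induction the
latter is $\sum_a aw_a=w$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\L=kQ/I$ be Koszul and let $n,m\geq 0$. Then scalars satisfying
\eqref{eq:comult} exist. For any such scalars, and any cocycles
$\eta\colon P^n\to\L$ and $\theta\colon P^m\to\L$ with
$\eta(\varepsilon^n_p)=\lambda_p$ and
$\theta(\varepsilon^m_q)=\lambda'_q$, the map \eqref{eq:product}
represents the Yoneda product of $\eta$ and $\theta$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:key} gives $W_{n+m}\subseteq W_nW_m$, which is
the first claim. Being a cocycle, $\theta$ factors through a bimodule
map $\bar\theta\colon\Omega\to\L$. The composite of $g$ with
$1\otimes\bar\theta\colon\mathbb P\otimes_\L\Omega\to\mathbb P$ is then
a chain map $\{\theta_r\}$ with $\delta^0\theta_0=\theta$. By
Proposition~\ref{prop:key} again,
\begin{align*}
\eta\theta_n(\varepsilon^{n+m}_i)
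&=\eta(1\otimes\bar\theta)
\Bigl(\sum_{p,q}c_{pq}(n+m,i,n)\,f^n_p\otimes f^m_q\Bigr)\\
&=\sum_{p,q}c_{pq}(n+m,i,n)\lambda_p\lambda'_q.\qedhere
\end{align*}
\end{proof}

The grading was used only to identify $g$. In particular the elements
$\lambda_p$ and $\lambda'_q$ need not be homogeneous, and $\L$ need not
be finite dimensional.

\section{The product in the Koszul dual}\label{sec:dual}

We now recover \cite[Theorem 3.1]{BGSS}. The lifting is the one used
there, but we obtain it by restricting a single map of $R$-modules.

Let $E(\L)=\Ext^*_\L(S,S)$. By minimality of $\mathbb F$, its degree
$n$ part $E^n$ is the space of right $S$-linear maps $W_n\to S$. It has
the basis $\{\widehat f^n_i\}$, where $\widehat f^n_i$ sends $f^n_i$ to
$\frakt(f^n_i)$ and the other $f^n_j$ to zero. In \eqref{eq:comult} we
take $c_{pq}(n+m,i,n)=0$ whenever $f^n_pf^m_q=0$. The remaining
products form a basis of $W_nW_m$, so the scalars are now unique.

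\begin{thm}\label{thm:dual}
Let $z\in E^n$ and $y\in E^m$. If $w\in W_{n+m}$ is written as
$\sum_h u_hv_h$ with $u_h\in W_n$ and $v_h\in W_m$, then
\begin{equation}\label{eq:dual}
(yz)(w)=\sum_h y\bigl(z(u_h)v_h\bigr).
\end{equation}
In particular,
$\widehat f^m_i\widehat f^n_j=\sum_l c_{ji}(n+m,l,n)\widehat f^{n+m}_l$.
\end{thm}

\begin{proof}
Extend $z$ to a right $R$-linear map $W_nR=W_n\otimes R\to R$. As
$W_{n+r}\subseteq W_nW_r$, this map sends $W_{n+r}$ into $W_r$, and so
it induces maps $F^{n+r}\to F^r$. They commute with the differentials,
because these come from inclusions. Thus they lift $z$, and composing
with $y$ gives \eqref{eq:dual}. For $y=\widehat f^m_i$,
$z=\widehat f^n_j$ and $w=f^{n+m}_l$, the right side is
$c_{ji}(n+m,l,n)\frakt(f^m_i)$. If this is non-zero, then
$\frakt(f^m_i)=\frakt(f^{n+m}_l)$, and the last claim follows.
\end{proof}

Write $\widehat a$ for the basis element of $E^1$ belonging to an arrow
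$a$. If $a_1\cdots a_n$ is a path, then by \eqref{eq:dual} the product
$\widehat a_n\cdots\widehat a_1$ sends $w$ to $\frakt(a_n)$ times the
coefficient of this path in $w$. These maps span $E^n$, since every
right $S$-linear map $W_n\to S$ extends to $R_n$. Hence $E^0=S$ and
$E^1$ generate $E(\L)$.

\section{The graded centre}\label{sec:centre}

The functor $S\otimes_\L-$ induces a map
$\varphi\colon\HH^*(\L)\to E(\L)$. The graded centre $Z_\gr(E(\L))$ is
spanned by the elements $z\in E^n$, for $n\geq 0$, such that
$zy=(-1)^{nm}yz$ for all $m$ and all $y\in E^m$. The next result is
\cite[Theorem 4.1]{BGSS}. We follow the computation given there,
arranged so that it also yields the inclusion which that paper quotes
from \cite{SS}.

\begin{thm}
If $\L$ is Koszul, then $\varphi(\HH^*(\L))=Z_\gr(E(\L))$.
\end{thm}

\begin{proof}
For an $S$-bimodule map $z\colon W_n\to S$, let
$\tilde z\colon P^n\to\L$ be its $\L^e$-linear extension. Given a
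cocycle $\eta\colon P^n\to\L$, let $z(u)$ be the degree zero component
of $\eta(u)$ for $u\in W_n$. Then $\varphi(\eta)=\pm z$, where the sign
depends only on $n$ and comes from the identification of
$S\otimes_\L\mathbb P$ with $\mathbb F$. For $w\in W_{n+1}$, the degree
one component of $\eta\delta^{n+1}(w)$ is $\tilde z\delta^{n+1}(w)$, so
$\tilde z$ is again a cocycle. Therefore $\varphi(\HH^n(\L))$ consists
exactly of the $S$-bimodule maps $z$ with $\tilde z\delta^{n+1}=0$.

By \eqref{eq:dual}, an element $z$ of $E^n$ is an $S$-bimodule map if
and only if it commutes with $E^0$. For such $z$, and for
$w\in W_{n+1}$,
\[\tilde z\delta^{n+1}(w)=\sum_b b\,z(w_b)-(-1)^n\sum_b z(w^b)\,b\]
is an element of $V$. By \eqref{eq:dual}, its image under $\widehat a$
is $(z\widehat a-(-1)^n\widehat az)(w)$. So $\tilde z$ is a cocycle if
and only if $z\widehat a=(-1)^n\widehat az$ for all arrows $a$. Since
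$E^0$ and $E^1$ generate $E(\L)$, the theorem follows.
\end{proof}

\section{Examples}

\begin{example}
Let $\L=k\langle x,y\rangle/(xy-yx)$, so that $W_2$ is spanned by
$f=xy-yx$. For $m=1$, the map $g_1$ sends $f$ to
$x\otimes y-y\otimes x$. The $1$-cocycles correspond to the derivations
of $\L$, and the product of two of them, $\eta$ and $\theta$, is
represented by $f\mapsto\eta(x)\theta(y)-\eta(y)\theta(x)$. This is the
wedge product of vector fields on the plane.
\end{example}

\begin{example}
Proposition~\ref{prop:key} uses only one term of the differential, so
it also applies to some resolutions that are not linear. Let $\L$ be an
$N$-Koszul algebra with one vertex, and put $\nu(2s)=Ns$ and
$\nu(2s+1)=Ns+1$. The bimodule resolution described in
\cite[Section 2.1]{B} has terms $\L\otimes W_n\otimes\L$, where now
$W_n\subseteq R_{\nu(n)}$. Let $e=\nu(n)-\nu(n-1)$, so that $e<N$ and
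$\L_e=R_e$. One term of $\delta^n(w)$ is $w$ itself, viewed in
$\L_e\otimes W_{n-1}$, and in all other terms the left factor has
degree less than $e$.

If $m$ is even, then $\nu(r+m)=\nu(r)+\nu(m)$ for all $r$, so $g_r$
again takes $W_{r+m}$ to $W_rW_m$. Projecting to
$\L_e\otimes W_{r-1}\otimes W_m$, with $e=\nu(r)-\nu(r-1)$, shows as
before that $g_r(w)=w$. Hence \eqref{eq:product} holds for all $n$ and
all even $m$. This is part of the description of the product in
\cite{XX}.
\end{example}

\end{document}
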